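\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\DeclareMathOperator{\Int}{int}

\title{\bf A second law for local horizons through jumps and mergers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The second law for trapping horizons is usually derived along a smooth tube of marginal surfaces with negative ingoing expansion. Apparent horizons, however, jump and merge, and their ingoing expansion can have either sign. We show that these assumptions can be dropped if the spacetime is sliced by ingoing light fronts. The horizon on a front is defined by the outer trapped surfaces that lie to its past. Under the null energy condition its area is at least the area on any earlier front, provided that it closes off the later front. The fronts may have caustics, and no smoothness, stability, genericity or area minimising property is required. On a smooth front with a trapped cut we prove that the horizon is an ordinary marginal surface. Hawking's inequality for merging black holes follows without the use of an event horizon.
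\end{abstract}

\section{Introduction}

The area of a black hole is widely believed to measure its entropy. In a dynamical spacetime this leaves open which surface is meant. The event horizon obeys a very general area theorem, but its position depends on the entire future. Horizons defined by trapped surfaces can be located from information that is already available, and so they are attractive candidates.

Nielsen \cite{Nielsen} made the case for these local horizons. His central point, based on a calculation of Hayward \cite{Hayward}, is that trapping horizons satisfy the second law just as event horizons do. The two laws are not equally strong, though. The law for event horizons compares any two times, whatever has happened in between. The law for trapping horizons gives the sign of a derivative along a smooth tube on which the ingoing expansion is assumed negative. It says nothing when the horizon jumps, or when two horizons are replaced by a common one.

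Here we will prove a law for local horizons that compares two times directly. Picture a sphere of observers who surround the system and send a flash of light inwards at each moment. Take all the outer trapped surfaces that lie before a given flash, in any slicing, and mark where each ray of the flash first enters their future. The marked points form the horizon at that advanced time. Our main result, Theorem~\ref{second}, is that
\[
A(\mbox{later horizon})\ \geq\ A(\mbox{earlier horizon}).
\]
Apart from global hyperbolicity and the null energy condition there are two hypotheses, both at the later time. The observers must still be outside the horizon, and the part of the flash outside the horizon must be compact.

We will first recall the earlier area laws and then define the horizon. Next we show that the region containing outer trapped surfaces always has a null boundary of non-negative expansion, and we derive the second law from this. Finally we relate the horizon to smooth marginal surfaces and apply the law to mergers.

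\section{Brief history of area laws}

Hawking proved the area theorem for event horizons in 1971 \cite{Hawking}. Event horizons are not smooth in general, and a proof that allows for this was given thirty years later by Chru\'sciel, Delay, Galloway and Howard \cite{CDGH}. Minguzzi \cite{Minguzzi} recast it as a divergence theorem in which the expansion is a measure. We will use ideas from both papers.

For local horizons the basic results are those of Hayward \cite{Hayward} and of Ashtekar and Krishnan \cite{AK}. The role of stability was clarified by Andersson, Mars and Simon \cite{AMS}. Bousso and Engelhardt \cite{BE} extended the area law, under genericity conditions, to tubes that change signature. Ashtekar, Paraizo and Shu \cite{APS} have recently developed the first and second laws far from equilibrium. All of these area laws concern smooth tubes on which the ingoing expansion has a fixed sign.

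The outermost marginal surface must jump when two black holes coalesce \cite{AMMS}. In some simulations the initial and final horizons are joined by a sequence of inner marginal surfaces, but these develop cusps and their ingoing expansion changes sign \cite{PK,AKreview}. The laws for smooth tubes therefore do not apply across a merger.

Ingoing null slices have been used before. An \cite{An} and An and He \cite{AnHe} studied smooth apparent horizons on such slices, and their area, in particular regimes of collapse. Roesch and Scheuer \cite{RS} located marginal surfaces in smooth null hypersurfaces by a flow.

The closest work to ours is that of Engelhardt and Wall \cite{EW}. They attach to each boundary time of an asymptotically anti-de Sitter spacetime the first marginal surface on an ingoing light front, and they explain the growth of its area by coarse graining. They assume that this surface exists and minimises area on a slice of its exterior. Their comparison of areas along light sheets, which goes back to Wall \cite{Wall}, is also the idea behind Section~\ref{sec:law}. For smooth nested marginal surfaces on smooth fronts it already gives our inequality. What is new here is a construction and a proof that need no existence, regularity or minimising assumption, and that survive the caustics produced when light falls on a binary. Bousso and Tabor \cite{BT} define a related extremal region on non-smooth light sheets, for the different purpose of holographic reconstruction.

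A separate line of work starts from Eardley's conjecture that the region containing outer trapped surfaces is bounded by the event horizon \cite{Eardley}. Ben-Dov \cite{BenDov} proved this for Vaidya spacetimes. Within one spacelike slice, the boundary of the trapped region is known to be a smooth marginal surface \cite{AM,Eichmair}. Our construction applies Eardley's definition to the past of a light front.

\section{Locally defined horizons in advanced time}

Let $(M,g)$ be a smooth, globally hyperbolic, four-dimensional spacetime satisfying the null energy condition in the form
\begin{equation}
R_{ab}l^al^b\geq0\qquad\mbox{for all null }l^a .
\end{equation}
Every globally hyperbolic spacetime has a Cauchy temporal function, that is, a smooth time function with timelike gradient whose level sets are Cauchy surfaces. Any given smooth spacelike Cauchy surface can be made one of the levels \cite{BS}. Thus we may write
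\begin{equation}
M=\mathbb{R}\times\Sigma,\qquad g=-\alpha^2dt^2+\gamma_{ij}dx^idx^j,\qquad \partial_t\gamma_{ij}=2\alpha k_{ij}.
\end{equation}
We denote the projection to $\Sigma$ by $\pi$ and the derivative within a slice by $D$. An open future set has the form $\{t>f(x)\}$ and an open past set has the form $\{t<h(x)\}$. The functions $f$ and $h$ are continuous with values in $[-\infty,\infty]$, and locally Lipschitz where finite. The future outgoing and ingoing null normals of a surface are $l^a$ and $n^a$, with expansions $\theta_l$ and $\theta_n$.

Some initial data have further asymptotic ends inside the black holes. To excise them we fix a closed domain $\Omega_0$ in a spacelike Cauchy surface, with a smooth compact boundary on which $\theta_l<0$, and put $Q=I^+(\Omega_0)$. For collapse from regular data one takes $\Omega_0$ and $Q$ to be empty.\bigskip

\noindent An \textbf{outer trapped region} is a set $\Omega$ such that
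\begin{enumerate}
\item[\it i.] $\Omega$ is a smooth compact spacelike hypersurface with boundary, not necessarily connected.
\item[\it ii.] $\theta_l<0$ on $\partial\Omega\setminus Q$, where $l^a$ points out of $\Omega$.
\end{enumerate}
Let $P$ be an open past set containing the past of some Cauchy surface. We define the open future set
\begin{equation}
T(P)=\bigcup\,\{I^+(\Omega):\ \Omega\subset P\mbox{ is an outer trapped region}\}.
\end{equation}
No slicing enters this definition. Each such $\Omega$ itself lies in $T(P)$, because it stays outer trapped when moved slightly to the past. Small discs in $Q$ are outer trapped regions, so $Q\cap P\subset T(P)$.

Now let a smooth closed surface $C$, the observers' sphere, divide a spacelike Cauchy surface into a closed inside $U$ and a closed outside $E$. Put $P=M\setminus J^+(E)$.\bigskip

\noindent The set $N=C\cup(\partial P\setminus E)$ is an \textbf{ingoing front} if
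\begin{enumerate}
\item[\it i.] $\theta_n\leq0$ on $C$, where $n^a$ points into $U$.
\item[\it ii.] No causal curve joins $\Omega_0$ and $E$, and $\pi(U)\setminus\pi(\Omega_0)$ has compact closure. (Without excision this just says that $U$ is compact.)
\end{enumerate}
A front $N_2$ is \textbf{later} than $N_1$ if $E_2\subset J^+(E_1)$ and $E_1\subset J^-(E_2)$. Then $P_1\subset P_2$. The standard example is a large coordinate sphere in an asymptotically flat end, taken at two times.

A front is ruled by the null geodesics leaving the points $y\in C$ along $n^a$. Each is followed for as long as it remains in $\partial P$, up to an affine parameter $s_*(y)$. For $s<s_*(y)$ it has no focal point and meets no other generator. Let $j(y,s)$ be the ratio of the area element at $s$ to that on $C$. The Raychaudhuri equation gives
\begin{equation}\label{focus}
0<j\leq1,\qquad\partial_sj\leq0 .
\end{equation}

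Let $F$ be an open future set disjoint from $E$, and let $s_F(y)$ be the parameter at which the generator enters $F$. The area of the set of entry points is
\begin{equation}\label{area}
a(F,N)=\int_{\{s_F<s_*\}}j\big(y,s_F(y)\big)\,dA(y).
\end{equation}
Generators that leave the front without entering $F$ contribute nothing. The area element of a cut of a null hypersurface does not involve the slope of the cut. Hence (\ref{area}) is the ordinary area when the cut is piecewise smooth, and it makes sense in all cases. By (\ref{focus}),
\begin{equation}\label{mono}
F\subset F'\quad\Longrightarrow\quad a(F,N)\leq a(F',N).
\end{equation}

\noindent The \textbf{horizon on $N$} is the set of points where the generators enter $T(P)$. Its area is
\begin{equation}
A(N)=a\big(T(P),N\big).
\end{equation}
It depends only on the geometry up to the front. We will see in Section~\ref{sec:smooth} that it is the usual apparent horizon when the front is smooth.

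\section{Local horizons and trapped regions}\label{sec:trapped}

We turn first to the shape of $T=T(P)$, for any past set $P$ as above. The aim is to show that its boundary in $P$ behaves like an event horizon. The reason is simple: if the boundary were contracting somewhere, we could build an outer trapped region that sticks out of it. This is the idea of Perron's method, and it takes three lemmas. The first provides support hypersurfaces of the kind used in \cite{Galloway,CDGH}.

\begin{lemma}\label{support}
Let $B$ be a compact spacelike hypersurface with boundary, or let $B=\Omega_0$. Every $x\in\partial J^+(B)\setminus B$ lies on a null geodesic leaving a point $z\in\partial B$ along $l^a$. If $\theta_l(z)<0$, then near $x$ this geodesic is a generator of a smooth null hypersurface that lies in $J^+(B)$ and has negative expansion.
\end{lemma}

\begin{proof}
The first statement is standard causal theory, which also shows that $\partial B$ has no focal point before $x$. Thus the index form of the geodesic, on transverse fields $V$ vanishing at $x$, is non-negative. Near $z$ replace $\partial B$ by a surface in $B$, tangent to it at $z$, whose null second fundamental form there is larger by $\epsilon$ times the metric. For small $\epsilon$ its expansion is still negative.

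This adds $\epsilon|V(z)|^2$ to the index form. The new form is positive definite, since a field on which it vanished would be a Jacobi field with zero initial data. So the new surface has no focal point up to and including $x$. Its normal geodesics form a smooth null hypersurface near $x$, with negative expansion by the Raychaudhuri equation.
\end{proof}

The second lemma is a version of the rounding of corners introduced by Kriele and Hayward \cite{KH}.

\begin{lemma}\label{round}
Let $F$ be a compact subset of a spacelike hypersurface without boundary. Suppose that near each $x\in\partial F\setminus Q$ the set $F$ contains the inner side of a smooth surface through $x$ with $\theta_l(x)<0$. Then $F$ lies in the interior of an outer trapped region in that hypersurface.
\end{lemma}

\begin{proof}
Call a smooth compact domain $B$ \emph{good} if $\theta_l<0$ on $\partial B\setminus(\Int F\cup Q)$. This property is preserved by $C^2$-small deformations.

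Every point of $F$ is interior to a good domain. In $\Int F\cup Q$ a small ball will do. At any other point $x$, take a small domain on the inner side of the given surface that touches it only at $x$ and has $\theta_l(x)<0$. This domain is good, and we push it slightly past $x$. By compactness it now suffices to show that two good domains $B_1$ and $B_2$ lie in a single good domain. Enlarging one slightly, we may assume that their boundaries are transverse.

Write $B_i=\{u_i\leq0\}$, where $u_i$ is smooth, has zero as a regular value, and is a positive constant outside a compact set. Put
\begin{equation}\label{softmin}
w=-\delta\log\big(e^{-u_1/\delta}+e^{-u_2/\delta}\big),\qquad p=e^{(w-u_1)/\delta}\in(0,1).
\end{equation}
For small $\delta$ the set $\{w\leq0\}$ is compact and contains $B_1\cup B_2$. We have $Dw=p\,Du_1+(1-p)Du_2$ and
\begin{equation}\label{hess}
D^2w=p\,D^2u_1+(1-p)D^2u_2-\frac{p(1-p)}{\delta}\,(Du_1-Du_2)^{\otimes2}.
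\end{equation}
The expansion of a level set of $w$, with unit normal $m=Dw/|Dw|$, is
\begin{equation}\label{theta}
\theta_l=(\gamma^{ij}-m^im^j)\left(\frac{D_iD_jw}{|Dw|}+k_{ij}\right),
\end{equation}
where $\gamma$ and $k$ are the fundamental forms of the hypersurface.

Take points on $\{w=0\}$ with $\delta\to0$, and pass to a subsequence on which they tend to $x$ and $p$ tends to $p_0$. If $p_0>0$ then $x\in\partial B_1$, and if $p_0<1$ then $x\in\partial B_2$. By transversality $Dw$ has a non-zero limit. So $\{w=0\}$ is smooth for small $\delta$.

Suppose in addition that the points lie outside the open set $\Int F\cup Q$. Then so does $x$. The last term of (\ref{hess}) can only lower $\theta_l$. If $p_0$ is $1$ or $0$, then $\limsup\theta_l$ is at most the expansion of $\partial B_1$ or $\partial B_2$ at $x$, which is negative. If $0<p_0<1$, then $Du_1-Du_2$ is not parallel to the limiting normal, and $\theta_l\to-\infty$. Hence $\{w\leq0\}$ is good for small $\delta$.
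\end{proof}

The past set $P$ is itself globally hyperbolic. Let $\tau$ be a Cauchy temporal function on $P$, with level sets $\Sigma_\tau$.

\begin{lemma}\label{absorb}
Let $B\subset P$ be a compact spacelike hypersurface with boundary such that $\theta_l<0$ on $\partial B\setminus T$. Suppose that $q\in P$ satisfies $J^+(q)\cap\Sigma_\tau\subset J^+(B)$ for all large $\tau$. Then $q$ is interior to an acausal outer trapped region in $P$, and so $q\in T$. In particular $B\subset T$.
\end{lemma}

\begin{proof}
The part of $\partial B$ where $\theta_l\geq0$ is a compact subset of $T$. It is therefore covered by $I^+(\Omega_1),\dots,I^+(\Omega_r)$ for finitely many outer trapped regions in $P$. Let $B'=B\cup\Omega_1\cup\dots\cup\Omega_r$. Choose a large $\tau_0$, greater than the values of $\tau$ on $B'$ and at $q$, and put $F=J^+(B')\cap\Sigma_{\tau_0}$.

A point of $\partial F\setminus Q$ is not in $I^+(B')$. It therefore lies on a geodesic as in Lemma~\ref{support}, coming from one of the pieces of $B'$. The starting point is in neither $Q$ nor $I^+(B')$, so it has $\theta_l<0$. Lemmas~\ref{support} and \ref{round} give an outer trapped region $\Omega'\subset\Sigma_{\tau_0}$ with $F\subset\Int\Omega'$.

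It remains to bend $\Omega'$ so that it passes through $q$. Choose $q'\in I^-(q)$ so close to $q$ that $J^+(q')\cap\Sigma_{\tau_0}\subset\Int\Omega'$. Let $\tau'$ be a Cauchy temporal function on $I^+(q')\cap P$. Let $\phi$ be smooth and non-decreasing, zero below $\tau'(q)-1$, and equal to $\tau_0-\tau(q)$ at $\tau'(q)$. Since $\tau'\to-\infty$ at $\partial I^+(q')$, the function $\phi(\tau')$ extends smoothly by zero to all of $P$.

The function $\tau+\phi(\tau')$ has timelike gradient, so its level set at $\tau_0$ is spacelike and acausal. This level set passes through $q$, and it differs from $\Sigma_{\tau_0}$ only within the compact set $J^+(q')\cap\{\tau\leq\tau_0\}$. Making this replacement in $\Omega'$ leaves a neighbourhood of $\partial\Omega'$ unchanged and gives the required region.
\end{proof}

Taking $B$ to be an outer trapped region, we see that $T\cap P$ is exactly the union of the acausal outer trapped regions in $P$.

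We can now describe the boundary. Let $q\in\partial T\cap P$. Suppose that $J^+(q)\cap\Sigma_\tau\subset T$ for some $\tau>\tau(q)$. We could then enclose this compact set in a smooth compact domain $B\subset\Sigma_\tau\cap T$, and Lemma~\ref{absorb} would give $q\in T$, which is false. So there are causal curves from $q$ to every later $\Sigma_\tau$ that avoid $T$. A limit of these curves is future inextendible in $P$ and avoids $T$. It also stays in the closure of $T$, because $T$ is a future set. It thus lies in the achronal set $\partial T$ and is a null geodesic.

Write $T=\{t>f\}$ and $P=\{t<h\}$, so that $\partial T\cap P$ is the graph of $f$ over the open set $\{-\infty<f<h\}$. The past light cone of a point a little further along the generator touches this graph from below at $q$. These cones have locally uniform $C^2$ bounds. As in \cite{CDGH}, it follows that $f$ is locally the sum of a convex function and a smooth one, and that $\alpha|Df|=1$ wherever $f$ is differentiable.

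We need two standard facts about such functions \cite[Ch.~6]{EG}. Their distributional Hessian is a measure with positive semi-definite singular part. At almost every point they have a second order Taylor expansion, whose Hessian is the density of the absolutely continuous part.

For a Lipschitz function $u$ with $\alpha|Du|=1$ almost everywhere, define the \textbf{area current}
\begin{equation}\label{current}
X_u^i=\alpha\sqrt{\gamma}\,\gamma^{ij}\partial_ju=\sqrt{\gamma}\,\frac{\gamma^{ij}\partial_ju}{|Du|}.
\end{equation}
The metric is evaluated at $t=u(x)$, and $X_u$ is a vector density on $\Sigma$. The first form shows that
\begin{equation}
\mu=\partial_iX_f^i
\end{equation}
is a locally finite measure whose singular part is non-negative. To find the density of the remaining part we differentiate the second form. The derivatives at fixed $t$ give $\sqrt\gamma$ times the mean curvature of the level set of $f$. The dependence on $t=f(x)$ gives
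\[
\partial_t\big(\sqrt\gamma\,|Df|\big)=\sqrt\gamma\,(\gamma^{ij}-m^im^j)k_{ij}.
\]
The density is therefore $\sqrt\gamma\,\theta_l$, with $\theta_l$ given by (\ref{theta}) for $w=f$.

Suppose that $\theta_l<0$ at a point $q=(t_0,x_0)$ where the Taylor expansion exists. Let $\tilde f$ be the Taylor polynomial plus $\epsilon|x-x_0|^2$. Near $x_0$ we have $\tilde f>f$ except at $x_0$, and for small $\epsilon$ the surface $\{\tilde f=t_0\}$ in the slice $t=t_0$ has $\theta_l(q)<0$. So this slice contains a small smooth compact domain in $P$ that lies in $T$ except for the boundary point $q$, where $\theta_l<0$. Push it slightly past $q$. The result has $\theta_l<0$ at every boundary point outside $T$, and Lemma~\ref{absorb} gives the contradiction $q\in T$. We have proved the following.

\begin{theorem}\label{structure}
The boundary in $P$ of the union of all outer trapped regions in $P$ is ruled by null geodesics that are future inextendible in $P$. Its expansion measure $\mu$ is non-negative.
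\end{theorem}

No completeness of the generators has been assumed. For $P=M$, the theorem says that the boundary in Eardley's conjecture is a null hypersurface of non-negative expansion, whether or not an event horizon exists.

\section{Local horizons and the second law}\label{sec:law}

We come now to the second law. Let $N_2$ be a later front than $N_1$, and write $T_i=T(P_i)$. We assume that
\begin{enumerate}
\item[(a)] $T_2\cap E_2=\emptyset$.
\item[(b)] $N_2\setminus T_2$ is compact.
\end{enumerate}

Condition (a) says that the observers are outside the horizon, and it implies $T_2\cap E_1=\emptyset$. It is automatic if $E_2$ is foliated, starting from $C_2$, by closed surfaces with $\theta_l\geq0$. Otherwise there would be a last leaf meeting some compact set $J^+(\Omega)\cap E_2$. Lemma~\ref{support} would give a surface with $\theta_l<0$ touching this leaf from the inside, contrary to (\ref{theta}).

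Condition (b) says that by some finite $t$ every ray has either left the front or crossed the horizon. It takes the place of the usual requirement that the marginal surface be closed.

The plan is to follow $\partial T_2$ back from $N_2$ to $N_1$, and then to move inwards along $N_1$ to the earlier horizon. Both steps should lose area. The difficulty is that neither $\partial T_2$ nor the fronts are smooth, and nothing is known about the regularity of their intersections. We will avoid the intersections by computing fluxes through thin strips next to them.

Write $T_2=\{t>f\}$ and $P_i=\{t<h_i\}$, so that $h_1\leq h_2$. Let $K$ be the compact closure of $\pi(U_2)\setminus\pi(\Omega_0)$. We have $f\geq h_i$ on $\pi(E_i)$ and $f<h_1$ on $\pi(\Omega_0)$.

We first check that the argument takes place in a compact set. Put
\[
Y=\{f=h_2=\infty\},\qquad Z=\{h_2<\infty,\ f\geq h_2\}=\pi(E_2)\cup\pi(N_2\setminus T_2).
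\]
The set $Y$ is a closed subset of $K$. The set $Z$ is closed by (b) and is disjoint from $Y$. If $Y$ is not empty, choose a smooth compact domain $V$, disjoint from $Z$, that contains $Y$ in its interior. On $\partial V$ we have $f<h_2$. The Cauchy surfaces $\Sigma_\tau$ of $P_2$ are graphs over $\Sigma$ that increase to $h_2$ as $\tau\to\infty$. So for large $\tau$ the part of $\Sigma_\tau$ over $V$ has its boundary in $T_2$. By Lemma~\ref{absorb} it lies wholly in $T_2$, contradicting $f=\infty$ on $Y$.

Thus $Y$ is empty, the differences $h_i-f$ are well defined in $[-\infty,\infty]$, and $f$ is finite and bounded on the compact set
\[
W=\{x\in K:\ h_1-1\leq f\leq h_2\}.
\]

For $0<\epsilon<1$ define cut-off functions on $K$ by
\begin{equation}
\chi_i=\min\left\{1,\ \frac{\max\{h_i-f,0\}}{\epsilon}\right\},
\end{equation}
and set $\chi_i=1$ on $\pi(\Omega_0)$ and $\chi_i=0$ on $\pi(E_2)$. For small $\epsilon$ these functions are locally Lipschitz. The gradient of $\chi_i$ vanishes almost everywhere outside the strip
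\[
S_i=\{x\in K:\ 0<h_i-f<\epsilon\}\subset W\cap\pi(N_i).
\]
The flux of the area current of $\partial T_2$ through this strip is
\begin{equation}
\Phi_i(\epsilon)=-\int_{S_i}X_f\cdot d\chi_i\ d^3x .
\end{equation}

The function $\psi=\chi_2-\chi_1$ is non-negative, is supported in $W$, and vanishes where $f\geq h_2$. For $\delta>0$ the Lipschitz function $\max\{\psi-\delta,0\}$ therefore has compact support in $\{-\infty<f<h_2\}$, where Theorem~\ref{structure} applies. Integrating by parts against it and letting $\delta\to0$ gives
\begin{equation}\label{balance}
\Phi_2(\epsilon)-\Phi_1(\epsilon)=\int(\chi_2-\chi_1)\,d\mu\ \geq\ 0 .
\end{equation}

Next we exchange the current of $\partial T_2$ for that of the front. On $S_i$ both graphs are null almost everywhere, so $\alpha|Df|=1$ at $t=f$ and $\alpha|Dh_i|=1$ at $t=h_i$. These two spacetime points lie in a fixed compact set and their times differ by less than $\epsilon$. Hence
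\begin{equation}
(X_f+X_{h_i})\cdot d(h_i-f)=\alpha\sqrt\gamma\,\big(|Dh_i|^2-|Df|^2\big)+O(\epsilon)=O(\epsilon).
\end{equation}
This identity expresses the fact that two null hypersurfaces assign the same area to their intersection. It does not require them to be transverse. On the strip $d\chi_i=d(h_i-f)/\epsilon$. The strips decrease to the empty set as $\epsilon\to0$, so their volume tends to zero. Therefore
\begin{equation}\label{swap}
\Phi_i(\epsilon)=\int_{S_i}X_{h_i}\cdot d\chi_i\ d^3x+o(1).
\end{equation}

We evaluate this integral along the generators of $N_i$. Let $x(y,s)$ be the projection of a generator to $\Sigma$. The map $(y,s)\mapsto x$ is smooth, and it is injective for $s<s_*$. The end points project to a set of measure zero, since they form a smooth image of part of the graph of the measurable function $s_*$.

Almost everywhere $\partial_sx$ points along $Dh_i$. On the plane orthogonal to $Dh_i$ the degenerate metric $\gamma-\alpha^2dh_i^2$ of the front agrees with $\gamma$. It follows that $\sqrt\gamma\,d^3x=j\,|\partial_sx|\,ds\,dA(y)$. With the second form of (\ref{current}) this gives
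\begin{equation}\label{gen}
\int_{S_i}X_{h_i}\cdot d\chi_i\ d^3x=\int_{C_i}dA(y)\int_0^{s_*}j\,\partial_s\chi_i\,ds .
\end{equation}

On a generator that does not enter $T_2$ before $s_*$ we have $\chi_i=0$. Consider one that does enter, at $s=s_T$. Then $\chi_i=0$ for $s\leq s_T$, and $\chi_i\to1$ as $\epsilon\to0$ for each $s>s_T$.

We also have $\chi_i=1$ near $s_*$ once $\epsilon$ is small. If the generator has an end point, this holds because that point lies in $T_2$. If it has none, it is inextendible, and so it eventually stays outside the compact set $\{x\in W,\ |t-f(x)|\leq1\}$. Outside that set $\chi_i=1$ on $N_i\cap T_2$. Writing $j(s_*)$ for the limit of the monotone function $j$, we find for small $\epsilon$
\begin{equation}
\int_0^{s_*}j\,\partial_s\chi_i\,ds=j(s_*)+\int_0^{s_*}\chi_i\,|\partial_sj|\,ds\ \longrightarrow\ j(s_T).
\end{equation}
For every $\epsilon$, the same integration by parts and (\ref{focus}) show that the left side lies between $0$ and $1$. Dominated convergence in (\ref{gen}), together with (\ref{swap}), now yields
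\begin{equation}\label{limit}
\lim_{\epsilon\to0}\Phi_i(\epsilon)=a(T_2,N_i).
\end{equation}

As $\epsilon\to0$, the function $\chi_2-\chi_1$ tends to the characteristic function of $\{h_1\leq f<h_2\}$. Fatou's lemma in (\ref{balance}) gives
\[
A(N_2)-a(T_2,N_1)\geq\mu\{h_1\leq f<h_2\}.
\]
Finally, $P_1\subset P_2$ implies $T_1\subset T_2$, so $a(T_2,N_1)\geq a(T_1,N_1)=A(N_1)$ by (\ref{mono}). This is our main result.

\begin{theorem}[Second law]\label{second}
Let $N_1$ and $N_2$ be ingoing fronts in a globally hyperbolic spacetime satisfying the null energy condition, with $N_2$ later than $N_1$. If $N_2$ satisfies {\rm(a)} and {\rm(b)}, then
\begin{equation}\label{law}
A(N_2)-A(N_1)\ \geq\ \big[a(T_2,N_1)-a(T_1,N_1)\big]+\mu\{h_1\leq f<h_2\},
\end{equation}
and both terms on the right are non-negative. In particular $A(N_2)\geq A(N_1)$.
\end{theorem}

The first term is the area that the earlier front loses between $\partial T_2$ and its own horizon. The second is the total expansion of $\partial T_2$ between the two fronts. Horizons at intermediate times play no part, so they may appear, jump, merge or change topology.

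Condition (b) cannot simply be omitted. Take two successive spherical fronts falling into a Schwarzschild black hole. Delete from the spacetime the causal future of a sphere of $N_2$ that lies between $C_2$ and the horizon. All the other hypotheses still hold and $A(N_1)$ is unchanged, but $A(N_2)=0$.

\section{Local horizons and marginal surfaces}\label{sec:smooth}

We should check that the horizon is the familiar one when the front has no caustics. Suppose that $N$ satisfies (a), that $\theta_n<0<\theta_l$ on $C$, and that $N$ is smooth up to and slightly beyond a cut $s=s_0(y)$ on which $\theta_l<0$. We will show that the entry function $s_T$ is smooth and defines a marginal surface.

With $l^an_a=-1$ and $n=\partial_s$, the outgoing expansion of a cut $s=u(y)$ has the form
\begin{equation}\label{cut}
\theta[u]=q^{AB}(y,u)\,\partial_A\partial_Bu+b(y,u,\partial u).
\end{equation}
Here $q_{AB}$ is the metric of the cuts, and $b$ is a polynomial of degree at most two in $\partial u$ with smooth coefficients (see, for example, \cite{RS}). Call $u$ a \emph{trapped cut} if $\theta[u]<0$.

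Every trapped cut lies in $T$. Indeed it also has $\theta_n<0$, by the Raychaudhuri equation. Move it slightly to the past and thicken it to a thin spacelike shell. This shell is an outer trapped region in $P$ whose future contains the cut. In particular $s_T\leq s_0$, so (b) holds.

Conversely, trapped cuts approximate $s_T$. Write $T$ as a countable union of sets $I^+(\Omega_r)$, $r\geq1$. Let $\sigma_r(y)$ be the smaller of $s_0(y)$ and the first parameter at which the generator meets $J^+(\Omega_0\cup\dots\cup\Omega_r)$. This set is closed and misses $C$, so $\sigma_r$ is positive and lower semicontinuous. Also $\lim_r\sigma_r\leq s_T$.

At each $y_0$ there is a smooth local function that touches $\sigma_r$ from above and has $\theta<0$. If $\sigma_r(y_0)=s_0(y_0)$ we use $s_0$. Otherwise we intersect $N$ with the null hypersurface of Lemma~\ref{support}. The intersection is transverse, since a common generator followed backwards would either meet one of $\Omega_0,\dots,\Omega_r$ on $N$ or put a point of $C$ in their causal future. In particular $\sigma_r$ is continuous.

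We now repeat the proof of Lemma~\ref{round} for graphs. Call a smooth positive function $u$ on $C$ good if $\theta[u]<0$ wherever $u\leq\sigma_r$. Add $|y-y_0|^4$ to the touching function, join it by a cut-off to a function slightly larger than $s_0$, and subtract a small constant. The result is good and is less than $\sigma_r$ near $y_0$.

Given two good functions, form $w$ as in (\ref{softmin}). The quadratic part of $b$ produces an error of order $p(1-p)|\partial u_1-\partial u_2|^2$, which the last term of (\ref{hess}) dominates for small $\delta$. Also $p|w-u_1|$ and $(1-p)|w-u_2|$ are $O(\delta)$. Thus
\[
\theta[w]\leq p\,\theta[u_1]+(1-p)\,\theta[u_2]+O(\delta).
\]
Along a convergent sequence of points with $w\leq\sigma_r$ and $\delta\to0$, each $u_i$ with non-zero limiting weight satisfies $u_i\leq\sigma_r$ at the limit. So $w$ is good for small $\delta$. After finitely many steps we have a trapped cut $u_r<\sigma_r$. Since $u_r\geq s_T$, the functions $u_r$ converge pointwise to $s_T$.

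To obtain smoothness we use the flow of \cite{RS},
\begin{equation}\label{flow}
\partial_\lambda u=\theta[u],\qquad u|_{\lambda=0}=u_r .
\end{equation}
The function $\theta[u]$ solves the linearised equation, so it stays negative by the maximum principle. Thus $u$ decreases. It cannot reach zero, since at the first contact $\theta[u]\geq\theta[0]>0$. The solution is therefore a trapped cut for every $\lambda$, and
\begin{equation}\label{squeeze}
s_T\leq u(\lambda,\cdot)\leq u_r .
\end{equation}

Equation (\ref{flow}) is uniformly parabolic and can be written in divergence form with a lower order term of at most quadratic growth in the gradient. For such equations a bound on $|u|$ gives interior H\"older bounds on $u$ and its gradient \cite[Ch.~V, \S\S1, 3]{LSU}. Schauder estimates then bound all derivatives. So the flow exists for all $\lambda$, and on $1\leq\lambda\leq2$ it obeys $C^\infty$ bounds independent of $r$. A subsequence converges smoothly to a solution of (\ref{flow}). By (\ref{squeeze}) that solution equals $s_T$ for every $\lambda$, and so $\theta[s_T]=0$.

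\begin{theorem}\label{smooth}
Let $N$ satisfy {\rm(a)}, with $\theta_n<0<\theta_l$ on $C$, and let $N$ be smooth up to and slightly beyond a trapped cut. Then {\rm(b)} holds. The horizon on $N$ is a smooth closed surface with $\theta_l=0$ and $\theta_n<0$. It encloses every trapped cut and is a limit of trapped cuts, and $A(N)$ is its ordinary area.
\end{theorem}

On such fronts Theorem~\ref{second} is thus a statement about ordinary apparent horizons. Where they form a smooth tube it gives the inequality of \cite{Hayward,Nielsen} for the total area. Where they jump, it shows that the area cannot jump down. For spherical fronts in the Vaidya spacetime the horizon is the sphere $r=2m(v)$, as one would expect.

\section{Local horizons and mergers}

Hawking's original application of his theorem was to colliding black holes. For this one wants to start from horizons in spacelike initial data.

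Let the slice $t=0$ lie to the future of $\Omega_0$ and contain an outer trapped region $R$. Let $A_{\min}(R)$ be the infimum of the areas of smooth closed surfaces in this slice, connected or not, that enclose $\pi(R)\cup\pi(\Omega_0)$. Let $N=N_2$ be a front satisfying (a) and (b) whose past set $P$ contains the slice.

The derivation of (\ref{balance}) did not use the fact that the graph of $h_1$ is null. We may therefore take $h_1=0$. Then (\ref{current}) gives
\begin{equation}
\Phi_1(\epsilon)=\int_{S_1}|D\chi_1|\sqrt\gamma\,d^3x .
\end{equation}
The metric here is evaluated at times between $-\epsilon$ and $0$, so it differs from that of the initial slice by $O(\epsilon)$. Since $R\subset T_2$, for small $\epsilon$ we have $\chi_1=1$ near $\pi(R)\cup\pi(\Omega_0)$, while $\chi_1=0$ on $\pi(E_2)$. Smooth $\chi_1$ slightly. Its regular level sets between $0$ and $1$ are enclosing surfaces, so the coarea formula gives $\Phi_1(\epsilon)\geq(1-O(\epsilon))A_{\min}(R)$. With (\ref{balance}) and (\ref{limit}) we obtain
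\begin{equation}\label{lower}
A(N)\geq A_{\min}(R).
\end{equation}

Suppose now that the initial data contain two black holes bounded by marginal surfaces $H_1$ and $H_2$. Assume that these are strictly stable in the sense of \cite{AMS}, so that an arbitrarily small inward deformation makes them outer trapped. Assume also that no surface enclosing both has area less than their total area. The deformation can be made by diffeomorphisms that tend smoothly to the identity, so the corresponding $A_{\min}(R)$ tend to that total area. Then (\ref{lower}) gives the following.

\begin{corollary}
For such initial data, every front satisfying {\rm(a)} and {\rm(b)} whose past set contains the initial slice has
\begin{equation}
A(N)\geq{\rm Area}(H_1)+{\rm Area}(H_2).
\end{equation}
\end{corollary}

If the front falls on the remnant and satisfies the hypotheses of Theorem~\ref{smooth}, the left side is the area of the smooth common horizon. No connecting sequence of marginal surfaces is needed, and nothing is assumed about the future of the front.

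\section{Conclusions}

Jumps have long been an objection to regarding the area of an apparent horizon as an entropy. We have seen that in advanced time they do no harm to the second law. The negative ingoing expansion, which is normally imposed on the horizon, is supplied by the focusing of the observers' light. The stability condition is replaced by taking the union of all outer trapped regions. The resulting law compares two times directly, as Hawking's does, and uses no information from after the later time.

The result has limits. It concerns the outermost horizon, so it does not replace the theorem of \cite{BE} for inner and timelike branches of a smooth tube. The horizon depends on the choice of front, although the law holds for every choice that satisfies (a) and (b). Condition (b) is a real restriction, since a slice can approach a singularity without any outer trapped surface in its past \cite{WI}. We have not proved that the horizon is smooth where it meets a caustic, and there its area is understood in the sense of (\ref{area}). Lastly, the null energy condition is essential. An extension to evaporating black holes would presumably have to replace the area by a generalised entropy.

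\begin{thebibliography}{99}

\bibitem{Nielsen}
A.~B.~Nielsen, ``Black holes as local horizons,'' arXiv:0711.0313.

\bibitem{Hayward}
S.~A.~Hayward, Phys.\ Rev.\ D {\bf 49} (1994) 6467 [arXiv:gr-qc/9303006].

\bibitem{Hawking}
S.~W.~Hawking, Phys.\ Rev.\ Lett.\ {\bf 26} (1971) 1344.

\bibitem{CDGH}
P.~T.~Chru\'sciel, E.~Delay, G.~J.~Galloway and R.~Howard, Ann.\ Henri Poincar\'e {\bf 2} (2001) 109.

\bibitem{Minguzzi}
E.~Minguzzi, Commun.\ Math.\ Phys.\ {\bf 339} (2015) 57.

\bibitem{AK}
A.~Ashtekar and B.~Krishnan, Phys.\ Rev.\ Lett.\ {\bf 89} (2002) 261101 [arXiv:gr-qc/0207080].

\bibitem{AMS}
L.~Andersson, M.~Mars and W.~Simon, Phys.\ Rev.\ Lett.\ {\bf 95} (2005) 111102 [arXiv:gr-qc/0506013].

\bibitem{BE}
R.~Bousso and N.~Engelhardt, ``Proof of a new area law in general relativity,'' arXiv:1504.07660.

\bibitem{APS}
A.~Ashtekar, D.~E.~Paraizo and J.~Shu, ``Thermodynamics of dynamical black holes beyond perturbation theory,'' arXiv:2604.00170.

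\bibitem{AMMS}
L.~Andersson, M.~Mars, J.~Metzger and W.~Simon, ``The time evolution of marginally trapped surfaces,'' arXiv:0811.4721.

\bibitem{PK}
D.~Pook-Kolb, O.~Birnholtz, J.~L.~Jaramillo, B.~Krishnan and E.~Schnetter, ``Horizons in a binary black hole merger I: Geometry and area increase,'' arXiv:2006.03939.

\bibitem{AKreview}
A.~Ashtekar and B.~Krishnan, ``Quasi-local black hole horizons: recent advances,'' arXiv:2502.11825.

\bibitem{An}
X.~An, ``Emergence of apparent horizon in gravitational collapse,'' arXiv:1703.00118.

\bibitem{AnHe}
X.~An and T.~He, ``Dynamics of apparent horizon and a null comparison principle,'' arXiv:2312.15666.

\bibitem{RS}
H.~Roesch and J.~Scheuer, ``Mean curvature flow in null hypersurfaces and the detection of MOTS,'' arXiv:2103.16402.

\bibitem{EW}
N.~Engelhardt and A.~C.~Wall, ``Decoding the apparent horizon: a coarse-grained holographic entropy,'' arXiv:1706.02038; ``Coarse graining holographic black holes,'' arXiv:1806.01281.

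\bibitem{Wall}
A.~C.~Wall, Class.\ Quant.\ Grav.\ {\bf 31} (2014) 225007 [arXiv:1211.3494].

\bibitem{BT}
R.~Bousso and E.~Tabor, ``Simple holography in general spacetimes,'' arXiv:2505.00695.

\bibitem{Eardley}
D.~M.~Eardley, Phys.\ Rev.\ D {\bf 57} (1998) 2299 [arXiv:gr-qc/9703027].

\bibitem{BenDov}
I.~Ben-Dov, ``Outer trapped surfaces in Vaidya spacetimes,'' arXiv:gr-qc/0611057.

\bibitem{AM}
L.~Andersson and J.~Metzger, Commun.\ Math.\ Phys.\ {\bf 290} (2009) 941 [arXiv:0708.4252].

\bibitem{Eichmair}
M.~Eichmair, J.\ Diff.\ Geom.\ {\bf 83} (2009) 551.

\bibitem{BS}
A.~N.~Bernal and M.~S\'anchez, Commun.\ Math.\ Phys.\ {\bf 257} (2005) 43; Lett.\ Math.\ Phys.\ {\bf 77} (2006) 183.

\bibitem{Galloway}
G.~J.~Galloway, ``Maximum principles for null hypersurfaces and null splitting theorems,'' arXiv:math/9909158.

\bibitem{KH}
M.~Kriele and S.~A.~Hayward, J.\ Math.\ Phys.\ {\bf 38} (1997) 1593.

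\bibitem{EG}
L.~C.~Evans and R.~F.~Gariepy, ``Measure theory and fine properties of functions,'' CRC Press (1992).

\bibitem{LSU}
O.~A.~Ladyzhenskaya, V.~A.~Solonnikov and N.~N.~Ural'tseva, ``Linear and quasi-linear equations of parabolic type,'' American Mathematical Society (1968).

\bibitem{WI}
R.~M.~Wald and V.~Iyer, Phys.\ Rev.\ D {\bf 44} (1991) R3719.

\end{thebibliography}
\end{document}
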